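# A short proof of the classification of generalized Killing spinors with two eigenvalues on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moroianu and Semmelmann classified the generalized Killing spinors on round spheres whose endomorphism has at most two eigenvalues. We give a short proof based on one pointwise relation between eigenvalues, $ab+bc+ca=3$. The same relation shows that their hypothesis holds automatically in dimensions $n\ge4$. This classifies all generalized Killing spinors on $S^n$ for $n\ge4$.

## 1. Introduction

A *generalized Killing spinor* is a non-zero spinor $\Psi$ such that $\nabla_X\Psi=A(X)\cdot\Psi$ for some symmetric endomorphism field $A$. Its length is constant, and we normalize it to be $1$. Throughout, $S^n$ is the unit sphere and $n\ge2$.

We reprove the following theorem.

**Theorem A** (Moroianu–Semmelmann [MS1, §4]). *Let $\Psi$ be a generalized Killing spinor on $S^n$ such that $A$ has at most two eigenvalues at each point. Then the eigenvalues are constant. Either $A=\pm\frac12\mathrm{id}$, so that $\Psi$ is a Killing spinor, or, up to a change of orientation, the eigenvalues are $\frac12$ and $-\frac32$ and one of the following holds.*

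1. *$n=3$, the $\frac12$-eigenspace is spanned by a unit left-invariant Killing field $\xi$, and $\Psi=\xi\cdot\Phi$ for a Killing spinor $\Phi$ with constant $\frac12$.*
2. *$n=7$, the $\frac12$-eigenspace is spanned by three Killing fields defining a 3-Sasakian structure, and $\Psi$ is the canonical spinor of this structure.*

### Previous results

The examples in (1) and (2) are due to Moroianu–Semmelmann [MS2] and Agricola–Friedrich [AF], respectively.

The only proof of Theorem A that I know is the original one, which later work such as [AHL, §6] quotes. It finds the eigenvalues by a case analysis of the derivatives of the two eigendistributions. That analysis uses a scalar curvature constraint, the irreducibility of the sphere, and the absence of non-trivial distributions on even-dimensional spheres. It leaves $n=3,7,15$, and a separate argument excludes $S^{15}$.

With no hypothesis on $A$, generalized Killing spinors were known to be Killing spinors on $S^2,S^4,S^5$ [MS2], on $S^8$, and, under a non-vanishing condition, on $S^{8k}$ [MS1, §3]. Killing spinors on spheres cannot be deformed into other generalized Killing spinors [MS1, §5]. The classification on $S^3$ is open; see [MS3] and the introduction of [I].

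### What is new

Our proof rests on Lemma 1 below. From it, linear algebra at a single point gives the dimensions, the multiplicities and, for $n=7$, the eigenvalues. We need neither the topological obstruction, nor irreducibility, nor the scalar curvature constraint, and the case $n=15$ never arises.

We keep three ideas from [MS1]: counting the dimension of a Clifford module (ours is a different module), using a unit Killing field when $n=3$, and producing Killing spinors from a parallel subbundle.

The proof of Theorem A is complete in Sections 2 and 3. Sections 4 and 5 prove two further statements, which I have not found in the literature.

**Theorem B.** *For $n\ge4$, the endomorphism of every generalized Killing spinor on $S^n$ has at most two eigenvalues at each point. Hence the spinor is a Killing spinor, or $n=7$ and it is the canonical spinor of a 3-Sasakian structure.*

**Proposition C.** *A generalized Killing spinor on $S^n$ with $|\operatorname{tr}A|<\frac n2+1$ everywhere is a Killing spinor.*

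Theorem B contains the results of [MS1] on $S^8$ and $S^{8k}$. Proposition C implies the rigidity theorem of [MS1].

## 2. The eigenvalue relation

We use real spinors and the basic facts of spin geometry in [LM]. Clifford multiplication is written by juxtaposition. It is skew-symmetric and satisfies $XY+YX=-2\langle X,Y\rangle$. Thus $X\mapsto X\Psi$ embeds each tangent space $T$ isometrically in $\Psi^\perp$. On $S^n$ the spinor curvature is $R_{X,Y}=\frac14(YX-XY)$.

Define a trilinear form $\phi$ and a product $\times$ by
$$\phi(X,Y,Z)=\langle X\times Y,Z\rangle=\langle XY\Psi,Z\Psi\rangle .$$
The form $\phi$ vanishes when $X=Y$ and when $X=Z$, so it is alternating. The spinor $(X\times Y)\Psi$ is the orthogonal projection of $XY\Psi$ onto $T\Psi$.

Put $B=2A$. **From now on, eigenvalues are those of $B$.** Let
$$C(X,Y)=(\nabla_XB)Y-(\nabla_YB)X .$$
Differentiating $\nabla_X\Psi=\frac12(BX)\Psi$ gives
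$$R_{X,Y}\Psi=\tfrac12C(X,Y)\Psi+\tfrac14\big((BY)(BX)-(BX)(BY)\big)\Psi .$$
For orthogonal eigenvectors $X,Y$ with eigenvalues $a,b$, this reads
$$C(X,Y)\Psi=(ab-1)\,XY\Psi,\qquad\text{so}\qquad C(X,Y)=(ab-1)\,X\times Y. \tag{1}$$

Call an orthonormal pair of eigenvectors $X,Y$ *closed* if $XY\Psi\in T\Psi$, that is, if $XY\Psi=(X\times Y)\Psi$.

**Lemma 1.** *Let $X,Y$ be orthonormal eigenvectors with eigenvalues $a,b$. If $ab\ne1$, the pair is closed. If the pair is closed, then $X\times Y$ is a unit eigenvector, and its eigenvalue is the unique solution $c$ of*
$$ab+bc+ca=3. \tag{2}$$

*Proof.* The first claim follows from (1).

Extend $X,Y$ to an orthonormal eigenbasis, and let $Z$ be another member of it, with eigenvalue $c$. The covariant derivatives of $B$ are symmetric endomorphisms, so the cyclic sum of $\langle C(X,Y),Z\rangle$ vanishes. By (1),
$$(ab+bc+ca-3)\,\phi(X,Y,Z)=0 .$$
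If the pair is closed, $X\times Y$ is a unit vector orthogonal to $X$ and $Y$. It therefore has components only in eigenspaces whose eigenvalue solves (2). Finally, (2) forces $a+b\neq0$, since otherwise $-a^2=3$. Hence $c=(3-ab)/(a+b)$. ∎

## 3. Proof of Theorem A

The case $n=2$ is classical (compare [MS2, §4.1]). There $\phi=0$, so (1) gives $C=0$ and $\det B=1$. These are the Codazzi and Gauss equations, so $B$ is the shape operator of an isometric immersion $S^2\to\mathbb R^3$. By Liebmann's theorem the image is a round sphere, and $B=\pm\mathrm{id}$.

Assume from now on that $n\ge3$.

### Step 1. Linear algebra at one point

If $B=a\,\mathrm{id}$, then $a^2=1$, because otherwise Lemma 1 would apply and give $3a^2=3$.

Suppose that $B$ has two eigenvalues $\lambda\ne\mu$. We claim that $\lambda\mu\ne1$. Otherwise neither is $\pm1$. One of them, say $\mu$, is multiple, and Lemma 1 gives $\mu^2+2\mu c=3$ with $c\in\{\lambda,\mu\}$. Both choices yield $\mu^2=1$, a contradiction.

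So Lemma 1 applies with $(a,b)=(\lambda,\mu)$. Name the eigenvalues so that $c=\mu$. Then
$$\mu^2+2\lambda\mu=3,\qquad\text{and hence}\qquad\mu^2\ne1. \tag{3}$$
Let $\mathcal V$ and $\mathcal H$ be the eigenspaces of $\lambda$ and $\mu$, and let $p=\dim\mathcal V$. By Lemma 1 and (3), for $V\in\mathcal V$ and orthogonal $X,Y\in\mathcal H$,
$$VX\Psi\in\mathcal H\Psi,\qquad XY\Psi\in\mathcal V\Psi .$$
Thus every unit vector $X\in\mathcal H$ interchanges the spaces
$$E_0=\mathbb R\Psi\oplus\mathcal V\Psi\qquad\text{and}\qquad E_1=\mathcal H\Psi .$$
In particular $\dim\mathcal H=p+1$ and $n=2p+1$. Every $V\in\mathcal V$ preserves $E_1$, and so also preserves $E_0=XE_1$.

Hence $E_0\oplus E_1$ is a $\mathrm{Cl}_{2p+1}$-module of dimension $2p+2$. The irreducible complex modules of this algebra have dimension $2^p$, so $2^p$ divides $2p+2$. Therefore
$$(p,n)=(1,3)\quad\text{or}\quad(p,n)=(3,7).$$
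We have also shown that $XY\Psi=(X\times Y)\Psi-\langle X,Y\rangle\Psi$ for all $X,Y\in T$, and that
$$\mathcal V\times\mathcal V\subset\mathcal V,\qquad \mathcal V\times\mathcal H\subset\mathcal H,\qquad \mathcal H\times\mathcal H\subset\mathcal V. \tag{4}$$
If $n=7$, an orthonormal pair in $\mathcal V$ is thus closed, with product in $\mathcal V$. Lemma 1 then gives $\lambda^2=1$.

### Step 2. The eigenvalues and the derivative of $\mathcal V$

Work on the open set $U$ where $B$ has two eigenvalues. There $\lambda,\mu,\mathcal V,\mathcal H$ are smooth. Write $X=X^v+X^h$ for the splitting $T=\mathcal V\oplus\mathcal H$.

The eigenvalues are locally constant on $U$. For $n=7$ this follows from $\lambda^2=1$ and (3). For $n=3$, take a local orthonormal frame $X,Y$ of $\mathcal H$. Then (1) reads
$$X(\mu)Y-Y(\mu)X+(\mu-\lambda)[X,Y]^v=(\mu^2-1)\,X\times Y .$$
The right side is a non-zero vector of $\mathcal V$. So $X(\mu)=Y(\mu)=0$, and $X,Y,[X,Y]$ span $T$. Hence $d\mu=0$, and $d\lambda=0$ by (3).

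For a section $V$ of $\mathcal V$ we now have
$$(\nabla_XB)V=(\lambda-\mu)(\nabla_XV)^h .$$
So $\nabla_XB$ maps $\mathcal V$ into $\mathcal H$, and likewise $\mathcal H$ into $\mathcal V$. For $Z\in\mathcal H$, equations (1) and (4) therefore give
$$\langle(\nabla_XB)V,Z\rangle=
\begin{cases}\langle C(X,V),Z\rangle=(\lambda\mu-1)\langle X\times V,Z\rangle, & X\in\mathcal H,\\[2pt]
\langle C(X,Z),V\rangle=0, & X\in\mathcal V.\end{cases}$$
That is,
$$(\nabla_XV)^h=\kappa\,V\times X^h,\qquad \kappa=\frac{1-\lambda\mu}{\lambda-\mu}. \tag{5}$$

If $n=3$ and $|V|=1$, this says $\nabla_XV=\kappa\,V\times X$, so $V$ is a unit Killing field. Bochner's formula gives $2\kappa^2=|\nabla V|^2=\mathrm{Ric}(V,V)=2$. Thus
$$0=(1-\lambda\mu)^2-(\lambda-\mu)^2=(1-\lambda^2)(1-\mu^2),$$
and $\lambda^2=1$ in this case too.

In both dimensions, (3) now gives $(\lambda,\mu)=\pm(1,-3)$. So $\operatorname{tr}B=\mp(n+2)$ on $U$, whereas $\operatorname{tr}B=\pm n$ off $U$. By continuity, $\operatorname{tr}B$ is constant. Hence either $B=\pm\mathrm{id}$ on the whole sphere, or $U=S^n$ and the eigenvalues are constant.

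### Step 3. Identification of the spinor

Suppose $U=S^n$. In dimensions $3$ and $7$, reversing the orientation changes the sign of Clifford multiplication, and hence of $B$. So we may assume $(\lambda,\mu)=(1,-3)$, and then $\kappa=1$.

The metric connection $\tilde\nabla_X=\nabla_X-\frac12X$ on spinors is flat. Its parallel sections are the Killing spinors with constant $\frac12$. For a section $V$ of $\mathcal V$,
$$\begin{aligned}\tilde\nabla_X(V\Psi)&=(\nabla_XV)\Psi+\tfrac12V(X^v-3X^h)\Psi-\tfrac12XV\Psi\\
&=\big(\nabla_XV-V\times(X^h-X^v)\big)\Psi .\end{aligned}$$
By (4) and (5), this lies in $\mathcal V\Psi$. As $S^n$ is simply connected, $\mathcal V\Psi$ has an orthonormal frame of Killing spinors $\xi_1\Psi,\dots,\xi_p\Psi$. The fields $\xi_i$ form an orthonormal frame of $\mathcal V$ and satisfy
$$\nabla_X\xi_i=\xi_i\times(X^h-X^v). \tag{6}$$
The map $X\mapsto\xi_i\times X$ is skew-symmetric and preserves $\mathcal V$ and $\mathcal H$. So each $\xi_i$ is a Killing field.

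**The case $n=3$.** Put $\xi=\xi_1$. Then $\Psi=\xi\Phi$ for the Killing spinor $\Phi=-\xi\Psi$. In the conventions of [MS2], the volume element acts as $1$, so (6) reads $\nabla_X\xi=*(X\wedge\xi)$. The left-invariant fields on the unit quaternions, oriented by $i,j,k$, solve this equation. A solution is determined by its value at one point, so $\xi$ is left-invariant.

**The case $n=7$.** Choose the sign of $\xi_3$ so that $\xi_3=\xi_1\times\xi_2$. Then (6) gives $[\xi_1,\xi_2]=2\xi_3$ and its cyclic permutations. Unit Killing fields on the unit sphere are Sasakian, so $\xi_1,\xi_2,\xi_3$ form a 3-Sasakian structure.

Let $\eta_i$ be the dual 1-forms and $\eta_{123}=\eta_1\wedge\eta_2\wedge\eta_3$. The canonical spinor is defined in [AF, §§3–4] as the unit spinor, unique up to sign, on which the 3-form
$$\omega=\tfrac12\sum_i\eta_i\wedge d\eta_i+4\,\eta_{123}$$
acts by $-7$.

Let $\omega_i(X,Y)=\phi(\xi_i,X^h,Y^h)$. By (6), $\frac12d\eta_1=\omega_1-\eta_2\wedge\eta_3$, and cyclically. Together with (4), this gives
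$$\omega=\eta_{123}+\sum_i\eta_i\wedge\omega_i=\phi .$$
Finally, in an orthonormal basis $e_1,\dots,e_7$,
$$\phi\cdot\Psi=\tfrac16\sum_{i\ne j}e_ie_j(e_i\times e_j)\Psi=\tfrac16\sum_{i\ne j}(e_ie_j)^2\Psi=-7\Psi .$$
So $\Psi$ is the canonical spinor. This proves Theorem A. ∎

## 4. Proof of Theorem B

The argument takes place at one point and uses only Lemma 1 and the Clifford relations.

Let $X,Y,W$ be orthonormal eigenvectors such that $(X,Y)$ and $(X,W)$ are closed. Then $Y'=X\times Y$ and $W'=X\times W$ are orthonormal eigenvectors. Since $Y'X\Psi=-XY'\Psi=Y\Psi$, we have
$$Y'W'\Psi=-Y'WX\Psi=\big(WY'+2\langle Y',W\rangle\big)X\Psi=-YW\Psi+2\phi(X,Y,W)\,X\Psi. \tag{7}$$

Suppose that $n\ge4$ and that $B$ has at least three distinct eigenvalues.

**Every orthonormal pair of eigenvectors is closed.** Suppose that $(Y,W)$, with eigenvalues $b,c$, is not. Then $bc=1$. Let $X$ be a unit eigenvector with any eigenvalue $a\notin\{b,c\}$. Then $ab\ne1$ and $ac\ne1$, so (7) applies and shows that $(Y',W')$ is not closed either. By Lemma 1,
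$$\frac{3-ab}{a+b}\cdot\frac{3-ac}{a+c}=1 .$$
Since $bc=1$, this simplifies to $a(b+c)=2$, which determines $a$. So $a,b,c$ are distinct, they are the only eigenvalues, and they satisfy (2). None of them is $\pm1$, because $bc=1$ and $b\ne c$, and hence $|b+c|>2$.

As $n\ge4$, some eigenvalue $t$ is multiple. By Lemma 1, there is an eigenvalue $s$ such that $(t,t,s)$ satisfies (2). Here $s\ne t$, because $t^2\neq1$. The pair $(t,s)$ is then completed to a solution of (2) both by $t$ and by the third eigenvalue. This contradicts uniqueness.

**There are at most two eigenvalues.** The map
$$u(a)=\frac{a+i\sqrt3}{a-i\sqrt3}$$
is injective on $\mathbb R$. Relation (2) says that $(a+i\sqrt3)(b+i\sqrt3)(c+i\sqrt3)$ is real, that is,
$$u(a)u(b)u(c)=1 .$$
Write $u_X$ for the value of $u$ at the eigenvalue of an eigenvector $X$.

Let $X,Z$ be any orthonormal eigenvectors. The span of $X,Z,X\times Z$ is $B$-invariant and $n\ge4$, so there is a unit eigenvector $Y$ orthogonal to it. Put $W=Z\times Y$. Since $\phi$ is alternating and all pairs are closed, $X,Y,W$ are orthonormal and $Y\times W=Z$. In particular $\phi(X,Y,W)=0$, and (7) gives $Y'\times W'=-Z$.

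Four applications of Lemma 1 now yield
$$u_Xu_Yu_{Y'}=u_Xu_Wu_{W'}=1,\qquad u_Zu_Yu_W=u_Zu_{Y'}u_{W'}=1 .$$
Comparing the product of the first two with the product of the last two gives $u_X^2=u_Z^2$. So $u$ takes at most two values on the spectrum of $B$, a contradiction.

The second assertion of Theorem B now follows from Theorem A. ∎

## 5. Proof of Proposition C, and rigidity

We use the fact that the Dirac operator $D$ of $S^n$ has eigenvalues $\pm(\frac n2+k)$, $k=0,1,2,\dots$; see [B].

Let $f=\operatorname{tr}A$, so that $D\Psi=-f\Psi$. Pairing the Lichnerowicz formula with the unit spinor $\Psi$ gives $f^2=|A|^2+\frac14n(n-1)$. Equivalently,
$$\Big|A-\frac fn\,\mathrm{id}\Big|^2=\frac{n-1}{n}\Big(f^2-\frac{n^2}4\Big). \tag{8}$$
Thus $|f|\ge\frac n2$, and $f$ has a constant sign $\varepsilon$.

The spectrum of $D+\varepsilon\frac{n+1}2$ lies in $\frac12+\mathbb Z$. Applying this operator to $\Psi$ and taking $L^2$-norms shows that the mean value of $\big(|f|-\frac{n+1}2\big)^2$ is at least $\frac14$. By hypothesis, $|f|-\frac{n+1}2$ takes values in $[-\frac12,\frac12)$. Hence $|f|\equiv\frac n2$, and (8) gives $A=\frac\varepsilon2\mathrm{id}$. ∎

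The bound is sharp for $n=3$ and $n=7$, where the exceptional spinors of Theorem A have $|\operatorname{tr}A|=\frac n2+1$.

Without the normalization $|\Psi|=1$, we have $\operatorname{tr}A=-\langle D\Psi,\Psi\rangle/|\Psi|^2$. This depends continuously on $\Psi$ in the $C^1$ topology. By Proposition C, the non-zero Killing spinors with a given constant $\pm\frac12$ therefore form an open subset of the space of generalized Killing spinors. This subset is also closed and connected, so it is a connected component. This is the rigidity theorem of [MS1, §5].
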